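\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\DeclareMathOperator{\capa}{cap}

\title[Zeros of random polynomials]{A short proof of the convergence criterion for the zeros of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_n=\sum_{j=0}^n\xi_jp_j$, where the $p_j$ are asymptotically minimal polynomials on a non-polar compact set $K$ and the $\xi_j$ are i.i.d.\ and non-degenerate. Dauvergne proved that the zeros of $G_n$ equidistribute to the equilibrium measure of $K$ almost surely exactly when $\E\log(1+|\xi_0|)<\infty$, and in probability exactly when $\prob(|\xi_0|>e^n)=o(n^{-1})$. We give a short and elementary proof of the full theorem. The main point is to bound from below the maximum of $G_n$ on a disk, rather than its value at a point. Cauchy's inequality then replaces inverse Littlewood--Offord theory, and the limit is identified by its energy.
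\end{abstract}

\maketitle

\section{Introduction}

For each $j\ge0$ let $p_j$ be a polynomial of degree exactly $j$, with leading coefficient $a_j$. Let $\xi_0,\xi_1,\dots$ be i.i.d.\ complex random variables that are non-degenerate, meaning not almost surely constant. Put
\[
G_n=\sum_{j=0}^n\xi_jp_j .
\]
The \textbf{zero measure} $\mu_F$ of a non-constant polynomial $F$ is the uniform probability measure on its zeros, counted with multiplicity. (For constant $F$ we set $\mu_F=\delta_0$; this convention plays no role.) The question is when $\mu_{G_n}$ has a weak limit.

For the Kac ensemble $p_j=z^j$, Ibragimov and Zaporozhets \cite{IZ} showed that $\mu_{G_n}$ tends almost surely to the uniform measure on the unit circle if and only if
\begin{equation}\label{E:as}
\E\log(1+|\xi_0|)<\infty .
\end{equation}
Fern\'andez \cite{F} later derived the sufficiency of \eqref{E:as} from the Carlson--Bourion theorem on sections of power series.

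For orthonormal polynomials on a compact set $K$, the natural limit is the equilibrium measure $\mu_K$. Almost sure convergence was obtained by Shiffman and Zelditch \cite{SZ} for Gaussian coefficients, by Pritsker \cite{P} under an anticoncentration hypothesis, and by Pritsker and Ramachandran \cite{PR} for domains with analytic boundary. Bloom and Dauvergne \cite{BD} proved convergence in probability for Bernstein--Markov measures under the weaker condition
\begin{equation}\label{E:prob}
\prob(|\xi_0|>e^n)=o(n^{-1}).
\end{equation}

Dauvergne \cite{D} settled the general case for both modes of convergence. Weighted and multivariate extensions appear in \cite{BBL,BDL,BB}, but they do not recover the almost sure theorem of \cite{D}, and we know of no other proof of it. The purpose of this paper is to give a much simpler one.

\subsection{Main results}

Let $\tau$ be a probability measure whose support $K\subset\C$ is compact and non-polar. It is called \textbf{regular} if the leading coefficients $\kappa_n$ of its orthonormal polynomials satisfy $|\kappa_n|^{1/n}\to1/\capa K$. The three theorems below are those of \cite{D}.

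\begin{theorem}[Almost sure convergence]\label{T:as}
Let $\{p_j\}$ be the orthonormal polynomials of a regular measure with support $K$. If \eqref{E:as} holds, then $\mu_{G_n}\to\mu_K$ weakly almost surely. Otherwise $\mu_{G_n}$ does not converge almost surely to any probability measure on $\C$, deterministic or random.
\end{theorem}

\begin{theorem}[Convergence in probability]\label{T:prob}
In the same setting, if \eqref{E:prob} holds, then $\mu_{G_n}\to\mu_K$ weakly in probability. Otherwise $\mu_{G_n}$ does not converge in probability to any probability measure on $\C$, deterministic or random.
\end{theorem}

Orthogonality is not needed for these results.

\begin{definition}\label{D:min}
Let $p\in(0,\infty]$. If $p<\infty$, let $\|\cdot\|=\|\cdot\|_{L^p(\tau)}$ for a regular measure $\tau$ with support $K$. If $p=\infty$, let $\|\cdot\|$ be the supremum norm on $K$. The sequence $\{p_j\}$ is \textbf{asymptotically minimal} on $K$ if, for some such choice,
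\[
|a_j|^{1/j}\to1/\capa K\qquad\text{and}\qquad\|p_j\|^{1/j}\to1 .
\]
\end{definition}

\begin{theorem}\label{T:main}
The conclusions of Theorems \ref{T:as} and \ref{T:prob} hold for every asymptotically minimal sequence $\{p_j\}$ on a non-polar compact set $K$.
\end{theorem}

Orthonormal polynomials satisfy Definition \ref{D:min} with $p=2$, so only Theorem \ref{T:main} needs a proof.

\subsection*{Organization of the paper and a discussion of the proofs}

Section \ref{S:prelim} states the three textbook facts that we use. No result of \cite{D} or \cite{BD} is assumed.

Section \ref{S:det} gives a deterministic convergence criterion in the tradition of Blatt, Saff and Simkani \cite{BSS} and Grothmann \cite{G}. The criterion in \cite{D} asks for a lower bound on the polynomials at almost every point inside $K$ and its holes, and its proof rests on a comparison of potentials in the fine topology. Ours asks only for lower bounds on maxima over disks, and it identifies the limit by the standard device of bounding its energy. As in \cite{D}, we use Widom's method of moving zeros \cite{W} (see also \cite[Lemma 1.3.2]{ST}). We include the short argument.

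Section \ref{S:suff} proves sufficiency. The pointwise lower bound in \cite{D} comes from the inverse Littlewood--Offord theorem of Nguyen and Vu \cite{NV}, combined with Cartan's estimate. For a maximum over a disk it is enough to find one Taylor coefficient that is not small, and the Taylor coefficients depend on the $\xi_j$ in a triangular way. This triangularity is used in \cite[Lemma 4.2]{D} for the highest coefficients at the origin. We observe that the same argument works for the \emph{lowest} coefficients at \emph{any} center, which makes the pointwise bound unnecessary.

Section \ref{S:nec} proves necessity. The idea that one dominant $\xi_j$ drives zeros to infinity comes from \cite{IZ,D}. We implement it with a single contour integral, and we look for the dominant term in disjoint blocks of indices. The resulting events are independent, so one recursion handles both modes of convergence. This replaces the two separate arguments of \cite{D}, which use the Kochen--Stone lemma and a tail regularization with Poisson approximation.

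\subsection*{Notation}

We write $D(w,\rho)$ for the closed disk with center $w$ and radius $\rho>0$, and $\|f\|_D=\max_D|f|$. The set $P(K)$ is the union of $K$ and the bounded components of its complement. The symbol $\|\cdot\|$ always has the meaning in Definition \ref{D:min}. We never apply the triangle inequality to it, so $p<1$ needs no separate treatment. Finally, we set
\[
X_j=\log\max(1,|\xi_j|),\qquad T(x)=\prob(X_0>x).
\]
Condition \eqref{E:as} says that $\E X_0<\infty$. Since $T$ is monotone, \eqref{E:prob} says that $xT(x)\to0$ as $x\to\infty$.

\section{Preliminaries}\label{S:prelim}

The energy of a compactly supported probability measure $\nu$ is
\[
I(\nu)=-\iint\log|z-x|\,d\nu(x)\,d\nu(z).
\]
We quote the following facts.

\begin{enumerate}[label=(\Alph*),itemsep=4pt]
\item \emph{The equilibrium measure.} Among probability measures on $P(K)$, the energy has minimum $-\log\capa K$, attained only by $\mu_K$. This is \cite[Theorem 3.7.6]{R} applied to $P(K)$, whose boundary lies in $K$.

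\item \emph{Minimal norms.} If $m_n$ is the infimum of $\|q\|$ over monic polynomials $q$ of degree $n$, then $m_n^{1/n}\to\capa K$. For $p=2$ this is the definition of regularity, since $m_n=1/|\kappa_n|$. For other finite $p$ it is \cite[Theorem 3.4.1]{ST}, which is also quoted in \cite{D}. For $p=\infty$ it is the classical theorem on the Chebyshev constant \cite[Section 5.5]{R}.

\item \emph{Runge's theorem.} If $z_0\notin P(K)$, every function holomorphic near $P(K)$ is a uniform limit on $P(K)$ of polynomials in $1/(z-z_0)$ \cite[Theorem 13.6]{Ru}.
\end{enumerate}

Dilating the plane preserves all our hypotheses and conclusions, so \textbf{from now on we assume that $\capa K=1$}.

If $x_j>0$ and $x_j^{1/j}\to1$, then both $\min_{j\le n}x_j$ and $\max_{j\le n}x_j$ are $e^{o(n)}$. This applies to $|a_j|$ and $\|p_j\|$. It also applies to $m_j$, which is positive for every $j$ by (B) and the inequality $m_{j+1}\le m_j\max_K|z|$. Thus
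\begin{equation}\label{E:sub}
\min_{j\le n}|a_j|=e^{o(n)},\qquad \max_{j\le n}\|p_j\|=e^{o(n)},\qquad \eta_n:=\min_{j\le n}m_j=e^{o(n)}.
\end{equation}
By definition, $\|q\|\ge\eta_n$ for every monic $q$ of degree at most $n$.

We also use the usual subsequence principle: a sequence converges in probability if and only if every subsequence has a further subsequence that converges almost surely to the same limit.

\section{A deterministic convergence statement}\label{S:det}

\begin{theorem}\label{T:det}
Let $F_n$ be polynomials of degree at most $n$, where $n$ runs through an infinite subset of $\N$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\limsup_n\|F_n\|^{1/n}\le1$;
\item $\liminf_n\|F_n\|_{D(w,\rho)}^{1/n}\ge\max(1,\rho)$ for every disk $D(w,\rho)$.
\end{enumerate}
Then $\mu_{F_n}\to\mu_K$ weakly.
\end{theorem}

We begin by factoring out the distant zeros. Fix $R>2$ with $K\subset D(0,R/2)$. A nonzero polynomial $F$ of degree at most $n$ can be written as
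\[
F(z)=c\,Q(z)\prod_{x}(1-z/x),
\]
where $Q$ is monic with all zeros in $D(0,R)$, and $x$ runs over the zeros of $F$ with $|x|>R$. Put $k=n-\deg Q$. The product has at most $k$ factors. Each has modulus at least $1/2$ on $K$ and at most $1+\rho/R$ on $D(0,\rho)$. Hence, for any disk $D\subset D(0,\rho)$,
\begin{align}
|c|\,\eta_n&\le|c|\,\|Q\|\le2^k\|F\|,\label{E:f1}\\
\|F\|_D&\le|c|\,(1+\rho/R)^k\,\|Q\|_D\le|c|\,R^{-k}(\rho+R)^n.\label{E:f2}
\end{align}

\begin{proof}[Proof of Theorem \ref{T:det}]
\textbf{Step 1: discarding the distant zeros.} By (ii), $F_n\ne0$ for large $n$. Factor it as above, with data $c_n,Q_n,k_n$. By (ii) and \eqref{E:f2}, we have $\liminf(|c_n|R^{-k_n})^{1/n}\ge\rho/(\rho+R)$ for every $\rho$. Letting $\rho\to\infty$ gives the first inequality below, and (i) with \eqref{E:f1} gives the second:
\[
R^{k_n}e^{o(n)}\le|c_n|\le2^{k_n}e^{o(n)}.
\]
Since $R>2$, it follows that $k_n=o(n)$ and $|c_n|=e^{o(n)}$. Returning to \eqref{E:f1} and \eqref{E:f2}, we obtain
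\begin{equation}\label{E:Q}
\limsup_n\|Q_n\|^{1/n}\le1,\qquad\liminf_n\|Q_n\|_D^{1/n}\ge1\quad\text{for every disk }D.
\end{equation}
As $k_n=o(n)$, the difference $\mu_{F_n}-\mu_{Q_n}$ tends to zero in total variation. The measures $\mu_{Q_n}$ live on the compact set $D(0,R)$, so it suffices to show that every subsequential weak limit $\nu$ of $\mu_{Q_n}$ equals $\mu_K$.

\medskip
\textbf{Step 2: $\nu$ is supported on $P(K)$.} Let $z_0\notin P(K)$. By (C), there is a polynomial $h$ with $|z-h(1/(z-z_0))|<1/2$ on $K$. Choose an integer $d\ge\max(1,\deg h)$. Then
\[
S(z)=(z-z_0)^d\bigl[z-h(1/(z-z_0))\bigr]
\]
is a monic polynomial of degree $d+1$, and $|S(z)|<\frac12|z-z_0|^d$ on $K$. By compactness, $z_0$ has an open neighborhood $V$ such that
\[
|S(z)|\le\tfrac12|z-x_1|\cdots|z-x_d|\qquad\text{for all }z\in K\text{ and }x_1,\dots,x_d\in V.
\]
Suppose $Q_n$ has $\ell_n$ zeros in $V$. Form $\lfloor\ell_n/d\rfloor$ disjoint groups of $d$ of the corresponding linear factors, and replace each group by $S$. The result is monic of degree at most $2n$, so
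\[
\eta_{2n}\le2^{-\lfloor\ell_n/d\rfloor}\|Q_n\|.
\]
By \eqref{E:sub} and \eqref{E:Q}, this forces $\ell_n=o(n)$. Since $V$ is open, $\nu(V)=0$.

\medskip
\textbf{Step 3: $\nu$ has minimal energy.} For any $z\in\C$ and $\rho>0$, the triangle inequality applied to each linear factor of $Q_n$ gives
\[
\frac1{\deg Q_n}\log\|Q_n\|_{D(z,\rho)}\le\int\log(|z-x|+\rho)\,d\mu_{Q_n}(x).
\]
The integrand is continuous, so \eqref{E:Q} yields $\int\log(|z-x|+\rho)\,d\nu(x)\ge0$. Letting $\rho\downarrow0$, monotone convergence gives $\int\log|z-x|\,d\nu(x)\ge0$ for every $z$. Integrating in $z$ against $\nu$ shows that $I(\nu)\le0=-\log\capa K$. By Step 2 and (A), $\nu=\mu_K$.
\end{proof}

\section{Sufficiency}\label{S:suff}

Condition (ii) of Theorem \ref{T:det} holds for $G_n$ with no moment assumption at all.

\begin{lemma}\label{L:disk}
Almost surely, $\deg G_n/n\to1$ and
\[
\liminf_{n\to\infty}\|G_n\|_{D(w,\rho)}^{1/n}\ge\max(1,\rho)\qquad\text{for every disk }D(w,\rho).
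\]
\end{lemma}

\begin{proof}
There are $\gamma>0$ and $\theta\in(0,1)$ such that $\prob(|\xi_0-u|\le\gamma)\le\theta$ for all $u\in\C$. Indeed, take two points in the support of the law of $\xi_0$, at distance $5\gamma>0$. Their $\gamma$-neighborhoods both have positive probability, and any disk of radius $\gamma$ misses one of them.

Fix $w$ and expand $G_n(z)=\sum_{j=0}^nb_{n,j}(z-w)^j$. Since $p_l$ has degree $l$,
\[
b_{n,j}=a_j\xi_j+\sum_{l=j+1}^n\xi_l\,\frac{p_l^{(j)}(w)}{j!}.
\]
Given $\xi_{j+1},\dots,\xi_n$, the coefficients $b_{n,l}$ with $l>j$ are determined, and the event $|b_{n,j}|\le\gamma|a_j|$ has conditional probability at most $\theta$. Revealing $\xi_n,\xi_{n-1},\dots,\xi_0$ in this order, we get
\[
\prob\bigl(|b_{n,j}|\le\gamma|a_j|\text{ for all }j\in J\bigr)\le\theta^{|J|}\qquad\text{for every }J\subset\{0,\dots,n\}.
\]
Apply this to the integers in $[0,\sqrt n]$ and to those in $[n-\sqrt n,n]$. Since $\sum_n\theta^{\sqrt n}<\infty$, almost surely for all large $n$ each of the two windows contains an index $j$ with $|b_{n,j}|>\gamma|a_j|$. In particular $\deg G_n\ge n-\sqrt n$. For such an index and every $\rho>0$, Cauchy's inequality gives
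\[
\|G_n\|_{D(w,\rho)}\ge|b_{n,j}|\rho^j\ge\gamma\rho^j\min_{l\le n}|a_l|.
\]
By \eqref{E:sub}, the $n$th root of the right side tends to $1$ for the first window and to $\rho$ for the second.

Almost surely this holds for all $w$ with rational coordinates at once. That suffices, because a disk of radius $\rho$ contains disks of every smaller radius with such centers.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T:main}]
Let $L_n=\frac1n\max_{j\le n}X_j$. Then $|G_n|\le(n+1)e^{nL_n}\max_{j\le n}|p_j|$ pointwise, so
\[
\|G_n\|\le(n+1)^{1+1/p}\,e^{nL_n}\max_{j\le n}\|p_j\|=e^{nL_n+o(n)},
\]
where $1/\infty=0$. By Lemma \ref{L:disk} and Theorem \ref{T:det}, $\mu_{G_n}\to\mu_K$ almost surely along any subsequence on which $L_n\to0$ almost surely.

Under \eqref{E:as}, we have $\sum_nT(\epsilon n)<\infty$ for each $\epsilon>0$. By the Borel--Cantelli lemma $X_n/n\to0$ almost surely, and hence $L_n\to0$ almost surely.

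Under \eqref{E:prob}, we have $\prob(L_n>\epsilon)\le(n+1)T(\epsilon n)\to0$. So $L_n\to0$ in probability, and the subsequence principle finishes the proof.
\end{proof}

\section{Necessity}\label{S:nec}

The first lemma is deterministic. It says that a coefficient which dominates all later ones limits the number of zeros in a fixed disk.

\begin{lemma}\label{L:dom}
For every $r>0$ there is a constant $C>0$, independent of the $\xi_l$, with the following property. If $0\le j<N$ and $|\xi_j|>e^{CN}\max_{j<l\le N}|\xi_l|$, then $G_N$ has at most $j$ zeros in $D(0,r)$.
\end{lemma}

\begin{proof}
Suppose $G_N$ is divisible by a monic polynomial $q$ of degree $j+1$ with all zeros in $D(0,r)$. Consider the divided difference
\[
\Lambda(f)=\frac1{2\pi i}\oint_{|z|=r+1}\frac{f(z)}{q(z)}\,dz .
\]
Then $\Lambda(G_N)=0$. Letting the radius of the contour tend to infinity shows that $\Lambda(p_l)=0$ for $l<j$ and $\Lambda(p_j)=a_j$. Since $|q|\ge1$ on $|z|=r+1$,
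\[
|a_j\xi_j|=\Bigl|\sum_{l=j+1}^N\xi_l\Lambda(p_l)\Bigr|\le N(r+1)\,\max_{l\le N}\|p_l\|_{D(0,r+1)}\,\max_{j<l\le N}|\xi_l|.
\]
By \eqref{E:f1} and \eqref{E:f2}, we have $\|p_l\|_{D(0,r+1)}\le\eta_N^{-1}(r+1+R)^N\|p_l\|$ for $l\le N$. Together with \eqref{E:sub}, this gives $|\xi_j|\le e^{CN}\max_{j<l\le N}|\xi_l|$ for a constant $C$ that does not depend on $j$, $N$ or $q$.
\end{proof}

Given $C>0$, define events $E_k$ for $k\ge0$ as follows. With $n=4^k$,
\[
E_k=\bigl\{\text{some }j\in(n,2n]\text{ has }X_j>X_l+4Cn\text{ for all }l\in(n,4n]\setminus\{j\}\bigr\}.
\]
These events are independent, because the blocks $(4^k,4^{k+1}]$ are disjoint.

\begin{lemma}\label{L:tail}
If $\prob(E_k)\to0$, then \eqref{E:prob} holds. If $\sum_k\prob(E_k)<\infty$, then \eqref{E:as} holds.
\end{lemma}

\begin{proof}
In both cases there is $k_0$ with $\prob(E_k)\le1/48$ for $k\ge k_0$. Put $t_k=4^kT(B4^k)$, where $B\ge2C$ is chosen so large that $t_{k_0}\le1/6$.

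With $n=4^k$, the event $E_k$ occurs if some $j\in(n,2n]$ has $X_j>4Bn$ and the other $3n-1$ indices in $(n,4n]$ have $X_l\le Bn$. Different choices of $j$ give disjoint events, so
\[
\prob(E_k)\ge n\,T(4Bn)\bigl(1-T(Bn)\bigr)^{3n-1}\ge\tfrac14\,t_{k+1}(1-3t_k).
\]
Thus, for $k\ge k_0$, the bound $t_k\le1/6$ implies
\[
t_{k+1}\le8\,\prob(E_k)\le1/6 .
\]
By induction this holds for all $k\ge k_0$. Hence $t_k\to0$ in the first case, and $\sum_kt_k<\infty$ in the second. On the interval $[B4^k,B4^{k+1}]$ we have $xT(x)\le4Bt_k$, and the integral of $T$ is at most $3Bt_k$. So $xT(x)\to0$ in the first case, and $\E X_0=\int_0^\infty T(x)\,dx<\infty$ in the second.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T:main}]
Suppose that $\mu_{G_n}$ converges in probability to a possibly random probability measure $\mu$ on $\C$. Choose $r$ so that the event $A=\{\mu(\{|z|<r\})>1/2\}$ has positive probability. Take $C$ from Lemma \ref{L:dom}, and write $N_k=4^{k+1}$. On $E_k$, the dominant index $j\le N_k/2$ has $X_j>0$, so
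\[
|\xi_j|=e^{X_j}>e^{CN_k}|\xi_l|\qquad\text{for }j<l\le N_k.
\]
Therefore, on $E_k$, the polynomial $G_{N_k}$ has at most $N_k/2$ zeros in $D(0,r)$.

Let $Y\subset\N$ be an infinite set such that $\mu_{G_{N_k}}\to\mu$ almost surely along $k\in Y$. Recall from Lemma \ref{L:disk} that $\deg G_n/n\to1$ almost surely. So almost surely on $A$, the polynomial $G_{N_k}$ has more than $N_k/2$ zeros in $D(0,r)$ for all large $k\in Y$. Thus, with positive probability, only finitely many of the independent events $E_k$, $k\in Y$, occur. By the second Borel--Cantelli lemma,
\[
\sum_{k\in Y}\prob(E_k)<\infty .
\]

Every infinite subset of $\N$ contains such a set $Y$. Hence $\prob(E_k)\to0$, and Lemma \ref{L:tail} gives \eqref{E:prob}. If $\mu_{G_n}\to\mu$ almost surely, we may take $Y=\N$, and Lemma \ref{L:tail} gives \eqref{E:as}.
\end{proof}

\end{document}
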